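\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[text={16.5cm,24.5cm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\newtheorem{hpth}{Hypothesis}
\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\title{A short convergence proof for annealing diffusions\\ in slowly growing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Zitt's theorem: the diffusion $dX_t=\sqrt{\sigma(t)}\,dB_t-\frac12\nabla V(X_t)\,dt$, cooled according to $\sigma(t)=c/\ln t$, finds the minimum of a slowly growing potential $V$ as soon as $c$ exceeds the critical depth. A free energy decreases along the process, so its dissipation must be very small at certain times. Sliding a ball along a path shows that the process is near the minimum at those times, and the same free energy keeps it there afterwards. No spectral gap, weak Poincar\'e inequality or convergence theorem for compact spaces is needed. The proof also allows weaker hypotheses and slower cooling.
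\end{abstract}

\section*{Introduction}

Simulated annealing \cite{KGV83} searches for the minimum of a function $V$ by adding a vanishing noise to a descent method. On $\R^d$, and in continuous time, it takes the form
\begin{equation}\label{eq=sde}
dX_t=\sqrt{\sigma(t)}\,dB_t-\tfrac12\nabla V(X_t)\,dt,\qquad t\geq t_0,
\end{equation}
where $B$ is a Brownian motion and the \emph{temperature} $\sigma$ is deterministic. Convergence under logarithmic cooling was proved by Chiang, Hwang and Sheu \cite{CHS87}, Royer \cite{Roy89} and Miclo \cite{Mic92} when $|\nabla V|$ tends to infinity, and by Holley, Kusuoka and Stroock \cite{HKS89} on compact manifolds. In these settings the dynamics at a fixed temperature has a spectral gap. Zitt showed that the critical schedule stays the same for slowly growing potentials, for which the gap may vanish.

To state his result, suppose that $V$ is minimal at the origin, and define the critical depth
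\[
d^\star=\sup_{x\in\R^d}\ \inf_{\gamma}\ \Big(\max_{[0,1]}V\circ\gamma-V(x)\Big),
\]
where $\gamma$ ranges over the continuous paths joining $x$ to $0$.

\begin{thm}[P.-A.~Zitt, \cite{Zit06}]\label{thm=Zitt}
Assume that:
\begin{itemize}
\item the origin is the only global minimum of $V$, it is non-degenerate, and $V(0)=0$;
\item $V(x)\geq(\ln|x|)^m-C$ for large $x$, with $m>1$;
\item $V$ is of class $C^1$ and $\nabla V$ is bounded;
\item $\Delta V\leq0$ outside a compact set;
\item $d^\star<\infty$, and the infimum above is attained by paths whose size is polynomial in $|x|$.
\end{itemize}
If $\sigma(t)=c/\ln t$ with $c>d^\star$, the law of $X_t$ converges weakly to $\delta_0$.
\end{thm}

The original proof goes through weak Poincar\'e inequalities in an Orlicz norm, which are derived from capacity estimates, and through separate bounds on moments and on a pseudo-entropy. A second approach is due to Fournier, Monmarch\'e and Tardif \cite{FMT21} and to Fournier and Tardif \cite{FT21}. The latter paper, which is the closest to this one, treats smooth coercive potentials such that $e^{-\alpha V}$ is integrable for some $\alpha$. An entropy computation shows that the process returns to a compact set. The spectral estimates of \cite{HKS89} are then reworked on large tori to prove that it is eventually trapped in one, and the convergence theorem of \cite{HKS89} finishes the argument.

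Both approaches rest on a rate of relaxation to equilibrium. We show that one can do without such a rate, under the following hypotheses.

\begin{hpth}[Regularity]\label{h=reg}
The potential is of class $C^1$, $\min V=0$, and $L=\|\nabla V\|_\infty$ is finite.
\end{hpth}

\begin{hpth}[Integrability]\label{h=int}
For some $\alpha>0$, the integral $Z=\int e^{-\alpha V}$ is finite.
\end{hpth}

\begin{hpth}[Depth of the traps]\label{h=depth}
There is a constant $c>0$ such that any $x$ with $V(x)>0$ can be joined to some $y$ with $V(y)<V(x)$ by a continuous path on which $V<V(x)+c$.
\end{hpth}

\begin{hpth}[Cooling]\label{h=cool}
The function $\sigma$ is positive, of class $C^1$, non-increasing, and tends to $0$. For the same constant $c$,
\[\int^\infty e^{-c/\sigma(t)}\,dt=\infty.\]
\end{hpth}

The last two conditions are modelled on Hajek's criterion for finite spaces \cite{Haj88}. The first two imply that $V$ has compact sublevel sets: the integral of $e^{-\alpha V}$ over the ball $B(x,1)$ is at least a constant times $e^{-\alpha V(x)}$, and it tends to $0$ as $|x|\to\infty$. Since the drift is bounded, \eqref{eq=sde} has a weak solution for every initial law. What follows applies to any such solution.

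\begin{thm}\label{thm=main}
Under hypotheses \ref{h=reg}--\ref{h=cool}, and for any initial law, $V(X_t)\to0$ in probability.
\end{thm}

This contains theorem \ref{thm=Zitt}. Indeed, the growth condition gives hypothesis \ref{h=int} with $\alpha=1$. Any $c>d^\star$ satisfies hypothesis \ref{h=depth} with $y=0$. For $\sigma(t)=c/\ln t$ we have $e^{-c/\sigma(t)}=1/t$, whence hypothesis \ref{h=cool}. Finally, $V$ is bounded away from $0$ outside each neighbourhood of the origin, so $V(X_t)\to0$ forces $X_t\to0$ in probability.

Several ingredients are borrowed. The use of a free energy in this problem goes back to Miclo \cite{Mic92}. The monotonicity of the particular one we use is essentially the computation behind the bound $\sup_t\E V(X_t)<\infty$ in \cite[lemma 5]{FT21}. The path argument is a local form of the one in \cite{HS88,HKS89}. At a fixed temperature, time averages of the dissipation are used in \cite{BCE22}, and are combined with local functional inequalities in \cite{CWZZ23}. Smoothing by convolution, and treating a conditional drift as an error term, are standard devices in entropy computations (see \cite{BRS06,VW19}). Our contribution is to keep the dissipation term, which is discarded in the computation of \cite{FT21}, and to apply the resulting estimate twice: once to reach the minimum, and once to stay there.

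Section \ref{sec=main} states two estimates and deduces the theorem from them. They are proved in sections \ref{sec=path} and \ref{sec=energy}. The annex justifies a differentiation under the integral sign.

\section{Convergence of the annealing process (main steps)}\label{sec=main}

\subsection{Two estimates on the dissipation}

For a positive probability density $q$ of class $C^1$ and a number $\sigma>0$, define the \emph{dissipation}
\[
\D_\sigma(q)=\int|\nabla V+\sigma\nabla\ln q|^2\,q .
\]
Up to a factor $\sigma^2$, this is the Fisher information of $q$ relative to $e^{-V/\sigma}$. The first estimate does not involve the process. It says that a density with small dissipation has little mass near any point which is not a global minimum.

\begin{prop}[Local mass]\label{prop=path}
If $V(x)>0$, there are positive constants $r,\varepsilon,\ell$ such that, for all $q$ and $\sigma$,
\[
\int_{B(x,r)}q\ \leq\ e^{-\varepsilon/\sigma}\Big(2+\frac{\ell^2}{2\sigma^2}\,e^{c/\sigma}\,\D_\sigma(q)\Big).
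\]
\end{prop}

The second estimate says that the total dissipation is finite, and that the mean of $V$ cannot increase much. To avoid any regularity theory, we state it for a slightly blurred copy of the process. Let $\xi$ be a standard Gaussian vector independent of $(X,B)$, and fix $s_0\geq t_0$ such that $\sigma(s_0)\leq\min(1,1/(2\alpha))$.

\begin{prop}[Free energy estimate]\label{prop=energy}
There is a constant $C$, depending only on $d$, $L$ and $Z$, with the following property. Let $s\geq s_0$, and let $X$ solve \eqref{eq=sde} on $[s,\infty)$ with $X_s$ bounded. Then there is a positive continuous function $\rho$, decreasing from $\rho(s)=\sigma(s)$ to $0$, such that $Y_t=X_t+\rho(t)\xi$ and its density $q_t$ satisfy, for all $t\geq s$,
\begin{equation}\label{eq=energy}
\E V(Y_t)+\frac14\int_s^t\D_{\sigma(u)}(q_u)\,du\ \leq\ 2\,\E V(X_s)+C\sqrt{\sigma(s)}.
\end{equation}
\end{prop}

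Since $|V(X_t)-V(Y_t)|\leq L\rho(t)|\xi|$, it follows, with $C'=C+L\sqrt d$, that
\begin{equation}\label{eq=stay}
\sup_{t\geq s}\E V(X_t)\ \leq\ 2\,\E V(X_s)+C'\sqrt{\sigma(s)}.
\end{equation}

\subsection{From the estimates to the theorem}

Conditionally on an event determined by $X_s$, the process still solves \eqref{eq=sde} on $[s,\infty)$. The probability of $\{|X_{s_0}|\leq R\}$ tends to $1$ as $R\to\infty$, so by conditioning we may suppose that $X_{s_0}$ is bounded.

\paragraph{Reaching the minimum.}
Apply proposition \ref{prop=energy} with $s=s_0$. The function $t\mapsto\D_{\sigma(t)}(q_t)$ is integrable on $[s_0,\infty)$, while $t\mapsto e^{-c/\sigma(t)}$ is not. Hence there are times $t_n\to\infty$ at which
\[\D_{\sigma(t_n)}(q_{t_n})\leq e^{-c/\sigma(t_n)}.\]
By proposition \ref{prop=path}, each $x$ with $V(x)>0$ is the centre of a ball whose mass under $q_{t_n}$ tends to $0$. For $0<\eta<M$, finitely many of these balls cover the compact set $\{\eta\leq V\leq M\}$. Markov's inequality then gives
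\[
\limsup_n\Prob\big(V(Y_{t_n})\geq\eta\big)\leq\frac1M\sup_t\E V(Y_t).
\]
The supremum is finite by \eqref{eq=energy}, and $M$ is arbitrary. Thus $V(Y_{t_n})\to0$ in probability. As $\rho(t_n)\to0$, the same holds for $V(X_{t_n})$.

\paragraph{Staying there.}
Let $\eta,\lambda>0$. The events $A_n=\{V(X_{t_n})\leq\eta\}$ have probability tending to $1$, and $X_{t_n}$ is bounded on $A_n$. Apply \eqref{eq=stay} with $s=t_n$, conditionally on $A_n$. For all $t\geq t_n$ we obtain
\[
\Prob\big(V(X_t)>\lambda\big)\leq\Prob(A_n^c)+\frac{2\eta+C'\sqrt{\sigma(t_n)}}{\lambda}.
\]
Letting $t\to\infty$, then $n\to\infty$, then $\eta\to0$ proves theorem \ref{thm=main}.\qed

\subsection{Comments}

Removing the condition on $\Delta V$ matters. If $\Delta V\leq0$ outside a compact set, the mean $\bar V(r)$ of $V$ on the sphere of radius $r$ satisfies $(r^{d-1}\bar V')'\leq0$ for large $r$. When $d\geq2$ this gives $\bar V(r)=O(\ln r)$, which contradicts the growth condition of theorem \ref{thm=Zitt}. The hypotheses of that theorem, as stated in \cite{Zit06}, can therefore be met only for $d=1$. Theorem \ref{thm=main}, like the result of \cite{FT21}, covers in every dimension the potentials equal to $|x|^a$ ($0<a\leq1$) or to $\ln|x|$ near infinity.

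The argument gives no rate of convergence, and does not estimate the entropy relative to the instantaneous equilibrium, as the proof in \cite{Zit06} does. Rates for strongly confining potentials may be found in \cite{WZ26}. We also keep Zitt's assumption that $\nabla V$ is bounded, which is not needed in \cite{FT21}. On the other hand, $V$ is only required to be $C^1$, and we allow schedules much slower than logarithmic, to which the method of \cite{FT21} does not apply.

\section{Sliding a ball along a path}\label{sec=path}

We prove proposition \ref{prop=path}. Take a path $\gamma$ from $\gamma(0)=y$ to $\gamma(1)=x$ as in hypothesis \ref{h=depth}. The inequalities in that hypothesis are strict and $V$ is Lipschitz. We may therefore take $\gamma$ piecewise affine, say with $|\gamma'|\leq\ell$, and find $r,\varepsilon>0$ such that, for $|z|<r$ and $u\in[0,1]$,
\begin{equation}\label{eq=tube}
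V(y+z)\leq V(x+z)-\varepsilon,\qquad V(\gamma(u)+z)\leq V(x+z)+c-\varepsilon.
\end{equation}
Put $g=\sqrt q\,e^{V/(2\sigma)}$ and $h=|\nabla V+\sigma\nabla\ln q|^2q$, so that
\[
g^2e^{-V/\sigma}=q,\qquad|\nabla g|^2e^{-V/\sigma}=\frac{h}{4\sigma^2},\qquad\int h=\D_\sigma(q).
\]
Integrating $\nabla g$ along the translated path $\gamma+z$ and using the Cauchy--Schwarz inequality gives
\[
g(x+z)^2\leq2g(y+z)^2+2\ell^2\int_0^1|\nabla g(\gamma(u)+z)|^2\,du.
\]
Multiply by $e^{-V(x+z)/\sigma}$. By \eqref{eq=tube},
\[
q(x+z)\leq2e^{-\varepsilon/\sigma}q(y+z)+\frac{\ell^2}{2\sigma^2}\,e^{(c-\varepsilon)/\sigma}\int_0^1h(\gamma(u)+z)\,du.
\]
Integration over $|z|<r$ yields the proposition.\qed

\section{The free energy estimate}\label{sec=energy}

We prove proposition \ref{prop=energy}. Throughout this section, $\delta=\sigma(s)\leq1$.

\subsection{Blurring the process}

Let $s_n'=s+n\delta$ and $\rho_0=\delta$. Since $\nabla V$ is bounded and continuous, dominated convergence lets us choose, successively for $n\geq1$, numbers $0<\rho_n\leq\rho_{n-1}/2$ such that
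\[
\int_{s'_n}^{s'_{n+1}}\E\sup_{0\leq r\leq\rho_n}|\nabla V(X_t+r\xi)-\nabla V(X_t)|^2\,dt\leq2^{-n}\delta.
\]
Set $\rho(s'_n)=\rho_n$ and interpolate linearly. The process $Y_t=X_t+\rho(t)\xi$ satisfies
\[
dY_t=\sqrt{\sigma(t)}\,dB_t-\tfrac12b_t\,dt,\qquad b_t=\nabla V(X_t)-2\rho'(t)\xi.
\]
Its drift is close to the annealing drift. Indeed $-1\leq\rho'\leq0$, so $\int_s^\infty\rho'^2\leq\delta$. Bounding the difference of the gradients by $2L$ on the first interval $[s,s+\delta]$, we get
\begin{equation}\label{eq=error}
\int_s^\infty\E|b_t-\nabla V(Y_t)|^2\,dt\leq2(4L^2+1)\delta+8d\,\delta.
\end{equation}
The density $q_t$ of $Y_t$ is smooth and positive. Between the times $s'_n$, it solves the Fokker--Planck equation (see the annex)
\begin{equation}\label{eq=FP}
\partial_tq_t=\tfrac12\dv\big((w_t+\sigma(t)\nabla\ln q_t)\,q_t\big),\qquad w_t(y)=\E[b_t\mid Y_t=y].
\end{equation}

\subsection{A differential inequality}

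Let $\pi=e^{-\alpha V}/Z$ and $\kappa=1/(1-\alpha\sigma)$; note that $1\leq\kappa\leq2$ after time $s_0$. The free energy we use is
\begin{equation}\label{eq=F}
F(t)=\int Vq_t+\kappa\sigma\int q_t\ln\frac{q_t}{\pi}=\kappa\int\big(V+\sigma\ln q_t+\sigma\ln Z\big)\,q_t,
\end{equation}
where $\sigma$ and $\kappa$ are evaluated at time $t$. A relative entropy is non-negative, so the first expression shows that $F(t)\geq\E V(Y_t)$. It also shows that cooling can only lower $F$, since $\kappa\sigma$ is non-increasing in time.

\begin{lmm}\label{lmm=diff}
Between the times $s'_n$,
\[F'(t)\leq-\tfrac14\D_{\sigma(t)}(q_t)+\tfrac12\,\E|b_t-\nabla V(Y_t)|^2.\]
\end{lmm}

\begin{proof}
Write $a=\nabla V+\sigma\nabla\ln q_t$ and $e=w_t-\nabla V$, so that \eqref{eq=FP} reads $\partial_tq_t=\frac12\dv((a+e)q_t)$. Differentiate \eqref{eq=F} and drop the non-positive term $(\kappa\sigma)'\int q_t\ln(q_t/\pi)$. As $\int\partial_tq_t=0$, an integration by parts gives
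\[
F'(t)\leq\kappa\int(V+\sigma\ln q_t)\,\partial_tq_t=-\frac\kappa2\int a\cdot(a+e)\,q_t\leq-\frac\kappa4\int|a|^2q_t+\frac\kappa4\int|e|^2q_t.
\]
Now $\int|a|^2q_t=\D_{\sigma(t)}(q_t)$, and $\int|e|^2q_t\leq\E|b_t-\nabla V(Y_t)|^2$ by the conditional Jensen inequality. We conclude using $1\leq\kappa\leq2$.
\end{proof}

\subsection{End of the proof}

The density $q_s$ is a mixture of Gaussian densities of covariance $\delta^2I$, so $q_s\leq\delta^{-d}$. Moreover $\E V(Y_s)\leq\E V(X_s)+L\sqrt d\,\delta$. The second expression in \eqref{eq=F} therefore gives
\[
F(s)\leq2\,\E V(X_s)+2\delta\big(L\sqrt d+d\ln(1/\delta)+|\ln Z|\big).
\]
Integrate lemma \ref{lmm=diff} from $s$ to $t$, and use \eqref{eq=error} and $F(t)\geq\E V(Y_t)$. Since $\delta$ and $\delta\ln(1/\delta)$ are at most $\sqrt\delta$, we obtain \eqref{eq=energy}.\qed

\appendix
\section{Regularity of the blurred law}

We justify \eqref{eq=FP} and the computation in lemma \ref{lmm=diff} on one interval $[s'_n,s'_{n+1}]$, where $\rho$ is affine and bounded away from $0$. Let $k_r$ be the centred Gaussian density of covariance $r^2I$. Then
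\[
q_t(y)=\E\,k_{\rho(t)}(y-X_t);\qquad\text{we also set}\qquad j_t(y)=\E\big[\nabla V(X_t)\,k_{\rho(t)}(y-X_t)\big].
\]
Since $\nabla k_r(z)=-z\,k_r(z)/r^2$, we have
\begin{equation}\label{eq=score}
\E[\xi\mid Y_t=y]=-\rho\,\nabla\ln q_t(y),\qquad\text{hence}\qquad w_tq_t=j_t+2\rho\rho'\,\nabla q_t.
\end{equation}
It\^o's formula applied to $k_{\rho(t)}(y-X_t)$, together with $\partial_rk_r=r\Delta k_r$, gives
\[
\partial_tq_t=\big(\tfrac12\sigma+\rho\rho'\big)\Delta q_t+\tfrac12\dv j_t.
\]
The right-hand side is continuous in $(t,y)$, and by \eqref{eq=score} this equation is \eqref{eq=FP}.

Because $X_s$ and the drift are bounded, each moment of $X_t$ is bounded on our interval. Any spatial derivative of $k_{\rho(t)}$, evaluated at $y-x$, is $O\big((1+|x|)^N(1+|y|)^{-N}\big)$ for every $N$. Thus $q_t$, $j_t$, their spatial derivatives and $\partial_tq_t$ decay faster than any power of $|y|$, uniformly in $t$. Also, $q_t$ is bounded above, and Jensen's inequality gives
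\[\ln q_t(y)\geq\E\ln k_{\rho(t)}(y-X_t)\geq-K(1+|y|^2)\]
for some constant $K$. So $V$ and $\ln q_t$ grow at most quadratically. It follows that $F$ is of class $C^1$ on the closed interval, and may be differentiated under the integral sign.

Finally, let $f=V+\sigma\ln q_t$ and $J=(a+e)q_t=w_tq_t+\sigma\nabla q_t$. The bounds above make $fJ$ and $f\dv J$ integrable. By \eqref{eq=FP} and \eqref{eq=score}, $w_t(Y_t)$ and $\nabla\ln q_t(Y_t)$ are conditional expectations of square integrable variables. Hence $a,e\in L^2(q_t)$, and $\nabla f\cdot J$ is integrable too. This gives $\int f\dv J=-\int\nabla f\cdot J$, which is the integration by parts used in lemma \ref{lmm=diff}.

\tableofcontents

\end{document}
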